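\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\brak}[1]{\left\langle#1\right\rangle}
\newcommand{\wick}[2]{{:}\brak{#1,#2\otimes#2}{:}}

\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title{Uniqueness and Markov Property for Damped\\ Stochastic 2-dimensional Euler's Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

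\begin{document}
\maketitle

\begin{abstract}
Grotto's stationary solutions of the damped Euler's equation on the torus, driven by Poissonian
creation of vortices and consisting of infinitely many of them, are shown to be strong, pathwise
unique and Markov. The result extends to L\'evy noises whose small jumps are sufficiently sparse.
Without damping and forcing it gives a unique Euler flow preserving completely random measures such
as the Gamma measure. For space-time white noise forcing, a Markov solution with white noise
marginals is obtained from a selection theorem for laws with prescribed marginals.
\end{abstract}

\section{Introduction}

We study the damped and stochastically forced Euler's equation on $\T^2=\R^2/\Z^2$,
\begin{equation}\label{model}
d\omega+(K\ast\omega)\cdot\nabla\omega\,dt=-\theta\omega\,dt+d\Pi,
\end{equation}
where $\omega$ is the vorticity and $K$ the Biot--Savart kernel. Grotto \cite{G} proved existence
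of stationary weak solutions for two kinds of forcing. If $\Pi$ creates vortices of intensity
$\pm1$ at Poissonian times and places, $\omega_t$ is a sum of infinitely many point vortices, dense
in the torus. If $d\Pi$ is space-time white noise, $\omega_t$ is a space white noise. In both cases
the solutions are subsequential limits in law, and \cite{G} leaves uniqueness and the Markov
property open.

The situation is similar without damping and forcing. For finitely many vortices, D\"urr and
Pulvirenti \cite{DP} proved well-posedness for almost every initial position, and a core for the
generator is identified in \cite{G2}. Solutions with white noise marginals were built in
\cite{AC,F}, and the Fokker--Planck equation of the forced Gaussian model is studied in \cite{FGL}.
Following Albeverio and Ferrario \cite{AF}, Grotto and Peccati \cite{GPe} proved that completely
random measures on bounded domains are infinitesimally invariant. They pose the existence of a
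measure-preserving solution flow as an open problem, apart from the case of finitely many vortices.
Any uniqueness statement needs some restriction on the class of solutions, because a vortex can
split into three along a weak solution \cite{GPa}. The restriction we use is the one of \cite{G}:
fixed time marginals are prescribed.

Our first result settles the Poissonian case of \cite{G}, for all values of the parameters. The
stationary solution is a function of the initial datum and the noise, it is the only weak solution,
and it is Markov. The proof allows much more slowly decaying intensities, for instance
$\exp(-i^\beta)$ for the $i$-th vortex, with any $\beta>0$. It thus covers some noises of infinite
activity, and it solves the torus version of the problem of \cite{GPe} for a class of infinite
L\'evy measures. Our second result is that in the Gaussian cases of \cite{G} one can select a Markov
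solution. We do not prove uniqueness in the Gaussian cases, nor that the selected process is time
homogeneous.

As is usual for infinite particle systems since Lanford \cite{L}, we compare a solution with a
finite truncation. In the model of \cite{G}, keeping the $n$ strongest vortices changes the
velocity by about $e^{-cn}$. However, one of these typically lies at distance $n^{-1/2}$ from the
strongest, where the velocity gradient has size $n$, so Gronwall's lemma loses at least a factor
$e^{CnT}$. We show that this large gradient is a shear, which does not stretch exponentially, and
reduce the loss to $\exp((\log n)^C)$. Flows of a given velocity field with a point singularity
were studied in \cite{CLMN}. Here we need a quantitative estimate for the coupled system.

The Markov selections of Krylov \cite{Kr} and Flandoli and Romito \cite{FR} need solutions from
every initial point, and do not keep track of marginals. We use instead concatenation of laws,
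following Kellerer \cite{Ke} and Boubel and Juillet \cite{BJ1,BJ2}. The Markov property is not
closed under weak limits. Those authors overcome this on the real line with special classes of
kernels, and Pitcho \cite{P} gives conditions under which limits of repeated concatenations are
Markov. We avoid such conditions by applying Baire's theorem in a minimal set of laws.

\section{Preliminaries and Main Results}

We fix $T,\delta>0$ and $\theta\geq0$, and let $E=H^{-3-\delta}(\T^2)$. Distance on $\T^2$ is
written $|x-y|$, and short differences are identified with vectors of $\R^2$. We put
$\zeta^\perp=(\zeta_2,-\zeta_1)$. The kernel $K=\nabla^\perp\Delta^{-1}\delta_0$ is odd and
divergence free, and
\begin{equation}\label{kernel}
|\nabla^kK(\zeta)|\leq C|\zeta|^{-1-k}\quad(k\leq2),\qquad
K(\zeta)=\frac{\zeta^\perp}{2\pi|\zeta|^2}+K_0(\zeta)\quad(|\zeta|\leq1/4),
\end{equation}
with $K_0$ smooth and $K_0(0)=0$. The total variation norm is $\norm{\mu}$, equal to $+\infty$ if
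$\mu\in E$ is not a measure. For a measure we write $\mu(p)=\mu(\{p\})$, and sums over $p,q,o$ run
over its atoms. Constants $C$ may depend on $T,\theta,\delta$ and the law of the data.

\subsection{Random Variables}

By \emph{Poissonian data} we mean an independent pair
\begin{equation*}
\omega_0=\sum_{i:\tau_i=0}a_i\delta_{z_i},\qquad \Pi_t=\sum_{i:0<\tau_i\leq t}a_i\delta_{z_i}
\end{equation*}
of the following kind. The intensities in $\omega_0$ are a finite or countable random family of
nonzero numbers, given which the positions are independent and uniform. The triples
$(\tau_i,a_i,z_i)$ with $\tau_i>0$ form a Poisson process of intensity $dt\,\nu(da)\,dz$, where
$\nu$ is a measure on $\R\setminus\{0\}$, possibly zero or infinite. We always assume
\begin{equation*}
\EE\norm{\omega_0}^3<\infty,\qquad \int(|a|+|a|^3)\,\nu(da)<\infty.
\end{equation*}
We call the pairs $(\tau_i,a_i)$ the \emph{marks}. Labels are only a convenience: given $\omega_0$,
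one may order its atoms by size and break ties at random. With $\xi_i=e^{\theta\tau_i}a_i$, the
linear part of \eqref{model} is solved by
\begin{equation*}
\Xi_t=e^{-\theta t}\sum_{i:\tau_i\leq t}\xi_i\delta_{z_i}.
\end{equation*}
If $\theta>0$ and $\omega_0$ has the law of
$\Xi^{\nu,\theta}=\sum_{\tau_i>0}e^{-\theta\tau_i}a_i\delta_{z_i}$, then so does every $\Xi_t$.
Case (Ps) of \cite{G} is this one, with $\nu=\frac\lambda2(\delta_1+\delta_{-1})$. Case (P) keeps
only the initial vortices with $|a_i|\geq e^{-\theta M}$.

By \emph{Gaussian data} we mean an independent pair $\omega_0\sim c_0\eta$, $\Pi=\sqrt\lambda W$.
Here $\eta$ is white noise, $W$ is a cylindrical Wiener process on $L^2(\T^2)$, and
\begin{equation*}
c_t^2=\frac{\lambda}{2\theta}\big(1-e^{-2\theta(M+t)}\big),\qquad \lambda,\theta>0,\quad M\in[0,\infty].
\end{equation*}
The linear solution is now $\Xi_t\sim c_t\eta$. These are the cases (G), $M<\infty$, and (Gs),
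$M=\infty$, of \cite{G}.

\subsection{Weak Solutions}

For smooth $f$, the symmetrised kernel \cite{S}
$H_f(x,y)=\frac12K(x-y)\cdot(\nabla f(x)-\nabla f(y))$ is continuous off the diagonal and bounded
by $C\norm{f}_{C^2}$. For a finite atomic measure we set
\begin{equation*}
\wick{H_f}{\mu}=\sum_{p\neq q}\mu(p)\mu(q)H_f(p,q).
\end{equation*}
For $\omega\sim c\eta$ the same symbol is the double Wiener--It\^o integral. It equals
$\brak{h,\omega\otimes\omega}-c^2\int h(x,x)dx$ on symmetric trigonometric polynomials $h$, and is
extended by means of the bound
\begin{equation}\label{chaos}
\norm{\wick{h}{\omega}}_{L^4(\PP)}\leq Cc^2\norm{h}_{L^2}.
\end{equation}

\begin{defi}\label{def:sol}
Let the data be given on a filtered probability space, with $\omega_0$ and $\Pi$ adapted and
$\Pi_t-\Pi_s$ independent of $\F_s$ for $s\leq t$. A \emph{weak solution} of \eqref{model} is an
adapted c\`adl\`ag process $(\omega_t)_{t\in[0,T]}$ in $E$ such that $\omega_t\sim\Xi_t$ for every
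$t$ and, for each smooth $f$, almost surely for all $t$,
\begin{equation}\label{weak}
\brak{f,\omega_t}=\brak{f,\omega_0}-\theta\int_0^t\brak{f,\omega_s}ds
+\int_0^t\wick{H_f}{\omega_s}\,ds+\brak{f,\Pi_t}.
\end{equation}
It is \emph{strong} if each $\omega_t$ is almost surely a Borel function of $\omega_0$ and
$\Pi|_{[0,t]}$.
\end{defi}

This is the notion of \cite[Definition 2]{G}. The compatibility of noise and filtration is phrased
there as a martingale property. We use the customary independence of increments, which for $W$ is
equivalent to it by L\'evy's theorem. The regularity $L^2([0,T],H^{-1-\delta})$ required in
\cite{G} follows from the marginals.

For Poissonian data and a set $I$ of labels, the \emph{vortex system} is
\begin{equation}\label{system}
x_i(t)=z_i\quad(t\leq\tau_i),\qquad
\dot x_i=e^{-\theta t}\sum_{j\in I\setminus\{i\}:\,\tau_j\leq t}\xi_jK(x_i-x_j)\quad(t>\tau_i),
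\qquad i\in I.
\end{equation}
Let $I_\epsilon=\{i:\tau_i\leq T,\ |\xi_i|>\epsilon\}$, which is finite if $\epsilon>0$. By
\cite{DP}, any finite system of vortices on $\T^2$ has a global collision-free solution for almost
every initial position, and its flow preserves Lebesgue measure. We apply this between consecutive
births, after a time change (see also \cite[Section 3]{G}). For $I=I_\epsilon$, $\epsilon>0$, we
obtain a unique solution $y^\epsilon$ of \eqref{system}. Given the marks, the points
$y_i^\epsilon(t)$ are independent and uniform at each time $t$. The process
\begin{equation*}
\omega_t^\epsilon=e^{-\theta t}\sum_{i\in I_\epsilon:\,\tau_i\leq t}\xi_i\delta_{y^\epsilon_i(t)}
\end{equation*}
satisfies \eqref{weak} with the data restricted to $I_\epsilon$.

\subsection{Main Results}

The abundance of small vortices is measured by
\begin{equation*}
N(\epsilon)=\EE\,\#\{i:\tau_i\leq1,\ |a_i|>\epsilon\},\qquad
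R(\epsilon)=\int_0^\epsilon N(s)ds=\EE\sum_{\tau_i\leq1}|a_i|\wedge\epsilon.
\end{equation*}
We say that the data satisfy (H) if there are sequences $0<\epsilon_k\leq\kappa_k\to0$ and
$n_k\geq m_k\to\infty$ such that
\begin{equation}\tag{H}
N(\kappa_k)\leq m_k,\qquad N(\epsilon_k)\leq n_k,\qquad
R(\kappa_k)\leq n_k^{-60},\qquad R(\epsilon_k)\leq n_k^{-m_k^{60}}.
\end{equation}
The exponents are not optimised. A simple sufficient condition is the following.

\begin{lem}\label{lem:H}
Hypothesis (H) holds if, for some $b\geq1$ and all small $\epsilon$,
\begin{equation}\label{simple}
N(\epsilon)\leq\exp\big((\log\log1/\epsilon)^b\big).
\end{equation}
In particular it holds if $N(\epsilon)$ is bounded by a power of $\log(1/\epsilon)$.
\end{lem}

\begin{proof}
By \eqref{simple}, $R(s)\leq\sqrt s$ for small $s$. Put $L=\log\log1/\epsilon$, $n=\exp(L^b)$,
$\kappa=n^{-120}$ and $m=\exp((\log\log1/\kappa)^b)$. For small $\epsilon$ we have
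$\epsilon\leq\kappa$, $m\leq n$, and the first three inequalities of (H). The last one holds
because $m^{60}\log n=\exp(O((\log L)^b))=o(e^L)$, while $R(\epsilon)\leq\exp(-e^L/2)$.
\end{proof}

\begin{thm}\label{thm:poisson}
For Poissonian data satisfying (H), the following hold.
\begin{itemize}
\item[(i)] Equation \eqref{model} has a strong solution, and any two weak solutions with the same
data coincide almost surely.
\item[(ii)] The solution is $\omega_t=e^{-\theta t}\sum_{\tau_i\leq t}\xi_i\delta_{x_i(t)}$, where
the curves $x_i$ are absolutely continuous, solve the full system \eqref{system} with $I=I_0$, and
do not collide. Moreover $\sup_{t\leq T}\norm{\omega^\epsilon_t-\omega_t}_{H^{-1-\delta}}\to0$ in
probability as $\epsilon\to0$.
\item[(iii)] If the law of $\Xi_t$ does not depend on $t$, then $\omega$ is a stationary, time
homogeneous Markov process.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:ps}
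Let $\theta>0$ and $\omega_0\sim\Xi^{\nu,\theta}$, and assume that $\nu(|a|>\epsilon)$ obeys the
bound in \eqref{simple}. Then all conclusions of Theorem~\ref{thm:poisson} hold. In particular they
hold in case (Ps) of \cite{G} for all $\lambda,\theta>0$, and the finite vortex approximations of
that paper converge in probability as $M\to\infty$.
\end{cor}

\begin{cor}\label{cor:flow}
Let $\theta=0$ and $\nu=0$, and let $\mathfrak m$ be the law of an initial datum satisfying (H).
There are $\mathfrak m$-preserving Borel maps $S_t$, $t\in\R$, such that $S_t\omega_0$ solves
Euler's equation and, for all $s,t$, $S_{t+s}=S_t\circ S_s$ holds $\mathfrak m$-almost everywhere.
Every weak solution with marginals $\mathfrak m$ is given by this flow.
\end{cor}

For example, $\mathfrak m$ can be the law of the Gamma random measure, whose intensities form a
Poisson process with L\'evy measure $a^{-1}e^{-a}da$ on $(0,\infty)$. The same measure can be taken
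as $\nu$ in Corollary~\ref{cor:ps}.

\begin{thm}\label{thm:gauss}
In both Gaussian cases (G) and (Gs) there is a weak solution of \eqref{model} which is a Markov
process: for all $0\leq s\leq t\leq T$ and bounded Borel $g$,
\begin{equation*}
\EE[g(\omega_t)\mid\omega_r,\ r\leq s]=\EE[g(\omega_t)\mid\omega_s].
\end{equation*}
\end{thm}

In case (Gs) this solution has constant marginals, but we do not know whether it can be chosen
stationary.

\begin{rmk}
Hypothesis (H) fails for power laws $N(\epsilon)\asymp\epsilon^{-\alpha}$, and we suspect that
uniqueness fails as well. One of the first $m$ vortices typically orbits the strongest at distance
$m^{-1/2}$, and next to it the flow has hyperbolic points with stretching rate of order $m$. Under a
power law, a third vortex with intensity polynomially small in $m$ visits that region. If its
motion is chaotic, it turns exponentially small errors into polynomially small ones. This is only a
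heuristic, and it is not used below.
\end{rmk}

\section{Stability of Finitely Many Vortices}

For distinct atoms $p,q$ of a finite atomic measure $\mu$, let
\begin{equation*}
u_\mu(p)=\sum_{o\neq p}\mu(o)K(p-o),\qquad
D_\mu(p,q)=\norm{\mu}+\frac1{|p-q|}\sum_{o\neq p,q}\Big(\frac{|\mu(o)|}{|p-o|}+\frac{|\mu(o)|}{|q-o|}\Big).
\end{equation*}
The singular part of the interaction between $p$ and $q$ is orthogonal to $p-q$. This is the
cancellation used in \cite{DP}, and by \eqref{kernel} it gives
\begin{equation}\label{cancel}
|(p-q)\cdot(u_\mu(p)-u_\mu(q))|\leq C|p-q|^2D_\mu(p,q),\qquad |p-q|\leq1/4,
\end{equation}
whenever the right-hand side is finite. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on
$[0,1]$ and to $0$ on $[2,\infty)$, and put $\chi_\ell(\zeta)=\chi(|\zeta|/\ell)$. For
$\ell\leq1/8$, \eqref{cancel} implies
\begin{equation}\label{cancel2}
|\nabla\chi_\ell(p-q)\cdot(u_\mu(p)-u_\mu(q))|\leq C\,\one_{|p-q|\leq2\ell}\,D_\mu(p,q).
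\end{equation}

\begin{lem}\label{lem:sep}
For $\epsilon>0$, $\ell\leq1/8$ and distinct $i,j\in I_\epsilon$,
\begin{equation*}
\PP\Big(\min_{\tau_i\vee\tau_j\leq t\leq T}|y_i^\epsilon(t)-y_j^\epsilon(t)|\leq\ell\ \Big|\ \text{marks}\Big)
\leq C\ell\Big(1+\sum_{k\in I_\epsilon}|\xi_k|\Big).
\end{equation*}
\end{lem}

\begin{proof}
Given the marks, positions are independent and uniform at every time. Hence
$\chi_\ell(y_i^\epsilon-y_j^\epsilon)$ has mean at most $C\ell^2$ at time $\tau_i\vee\tau_j$. By
\eqref{cancel2}, the absolute value of its derivative has mean at most $C\ell\sum_k|\xi_k|$. So the
mean of its supremum is bounded by the right-hand side.
\end{proof}

The next estimate is deterministic. We split the vortices into a set $B$ of strong ones, which stay
far from each other, and the remaining weak ones, which may come much closer to any other vortex.
Its point is that the smaller distance $\rho$ enters the bound only through a power.

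\begin{prop}\label{prop:stab}
There is $r_0=r_0(T)>0$ with the following property. Let $0<\rho\leq r\leq r_0$, let $B\subset I$
be finite sets of labels, and let $y$ solve \eqref{system} on $[0,T]$. Assume that
\begin{itemize}
\item[(a)] $\#B\leq1/r$, \ $\sum_{i\in I}|\xi_i|\leq1/r$, \ and
$\sum_{i\in I\setminus B}|\xi_i|\leq\rho^9$;
\item[(b)] for $i\neq j$ and $t\geq\tau_i\vee\tau_j$ we have $|y_i(t)-y_j(t)|>\rho$, and
$|y_i(t)-y_j(t)|>4r$ if $i,j\in B$.
\end{itemize}
Let $x$ be an absolutely continuous solution of \eqref{system} with a term $e_i(t)$ added to the
equation for $\dot x_i$, and put
\begin{equation*}
\mathcal E=\rho^{-r^{-4}}\int_0^T\max_{i\in I}|e_i(t)|\,dt.
\end{equation*}
If $\mathcal E<\rho^{11}$, then $|x_i(t)-y_i(t)|\leq\mathcal E$ for all $i\in I$ and $t\leq T$.
\end{prop}

In a steady planar flow the velocity along a trajectory solves the linearised equation, so its
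Wronskian with any other solution is constant. Close to a strong vortex, the relative velocity has
almost the same property, and the Wronskian controls the only term which could stretch at a large
rate.

\begin{proof}
The time change $t\mapsto\int_0^te^{-\theta s}ds$ shortens the interval and preserves
$\mathcal E$, so we assume $\theta=0$. In Steps 1 and 2 we work on a time interval in whose interior
no strong vortex is born. Sums run over vortices already born.

\smallskip\emph{Step 1: one weak vortex.} Fix $i\in I\setminus B$ and let
$A(t)=\sum_{j\in B}\xi_j\nabla K(y_i-y_j)$ for $t\geq\tau_i$. This matrix is traceless and
$|A|\leq C\rho^{-3}$. We claim that every solution of $\dot h=Ah$ in $\R^2$ satisfies
\begin{equation}\label{tracer}
|h(t)|\leq C\rho^{-2}e^{Cr^{-3}(t-s)}|h(s)|,\qquad s\leq t.
\end{equation}

At any time, at most one $j\in B$ has $|y_i-y_j|\leq2r$. Suppose there is one, and put
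$\zeta=y_i-y_j$. The segment from $y_j$ to $y_i$ is at distance at least $2r$ from the other strong
vortices. The relative velocity due to the strong vortices is
\begin{equation*}
w=\xi_jK(\zeta)+\sum_{k\in B\setminus\{j\}}\xi_k\big(K(y_j+\zeta-y_k)-K(y_j-y_k)\big)
=\frac{\xi_j}{2\pi}\frac{\zeta^\perp}{|\zeta|^2}+O(r^{-3}|\zeta|).
\end{equation*}
By (a) and (b), $\dot\zeta=w+O(\rho^8)$ and $|\dot y_k|\leq Cr^{-2}$ for $k\in B$. In particular
\begin{equation}\label{radial}
\Big|\frac d{dt}\log|\zeta|\Big|\leq Cr^{-3}.
\end{equation}
Differentiating $w$, and using $|A(\dot\zeta-w)|\leq C\rho^5\leq C|\zeta|$, we get
\begin{equation*}
\dot w=A\dot\zeta+\sum_{k\in B\setminus\{j\}}\xi_k
\big(\nabla K(y_j+\zeta-y_k)-\nabla K(y_j-y_k)\big)(\dot y_j-\dot y_k)
=Aw+O(r^{-6}|\zeta|).
\end{equation*}
Let $q=w^\perp\cdot h/|\zeta|$. Since $A$ is traceless,
$(Aw)^\perp\cdot h+w^\perp\cdot Ah=0$. Together with \eqref{radial} this gives
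\begin{equation}\label{qdot}
|\dot q|\leq Cr^{-6}|h|+Cr^{-3}|q|.
\end{equation}
On the other hand, by \eqref{kernel},
\begin{equation*}
q=-\frac{\xi_j}{2\pi}\frac{\zeta\cdot h}{|\zeta|^3}+O(r^{-3}|h|),\qquad
h\cdot Ah=-\frac{\xi_j}{\pi}\frac{(\zeta\cdot h)(\zeta^\perp\cdot h)}{|\zeta|^4}+O(r^{-3}|h|^2),
\end{equation*}
and therefore
\begin{equation}\label{hdot}
\frac d{dt}|h|\leq2|q|+Cr^{-3}|h|.
\end{equation}

Define $\hat q=\chi_r(\zeta)q$ if such a $j$ exists, and $\hat q=0$ otherwise. This is a Lipschitz
function of time. When $r\leq|\zeta|\leq2r$ we have $|q|\leq Cr^{-3}|h|$, and
$|\frac d{dt}\chi_r(\zeta)|\leq Cr^{-3}$ by \eqref{radial}. When there is no such $j$ we have
$|A|\leq Cr^{-3}$. Hence \eqref{qdot} and \eqref{hdot} hold at almost all times with $\hat q$ in
place of $q$. It follows that $U=|h|+r^3|\hat q|$ satisfies $\dot U\leq Cr^{-3}U$. Since
$|h|\leq U\leq C\rho^{-2}|h|$, we obtain \eqref{tracer}.

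\smallskip\emph{Step 2: the linear system.} On $(\R^2)^I$, with the norm $|h|=\max_i|h_i|$, define
\begin{equation*}
(\mathcal A(t)h)_i=\one_{\tau_i\leq t}\sum_{j\in B\setminus\{i\}}\xi_j\nabla K(y_i-y_j)(h_i-h_j).
\end{equation*}
The system $\dot h=\mathcal Ah$ is block triangular. Its components in $B$ solve a closed system
with coefficient matrix of norm at most $Cr^{-3}$. Each other component solves the equation of
Step 1, with a forcing bounded by $C\rho^{-3}\max_{j\in B}|h_j|$. Let $\Lambda=C_0r^{-3}$ with
$C_0$ large. By \eqref{tracer} and Duhamel's formula, the propagator of $\mathcal A$ from $s$ to
$t$ has norm at most
\begin{equation*}
C\rho^{-2}(1+CT\rho^{-3})e^{\Lambda(t-s)}\leq\rho^{-6}e^{\Lambda(t-s)},
\end{equation*}
if $r_0$ is small.

\smallskip\emph{Step 3: the nonlinear system.} Lift the curves to $\R^2$ and let $h=x-y$, so that
$h(0)=0$. As long as $|h|\leq\rho^{11}$, Taylor's formula gives $\dot h=\mathcal Ah+g$ with
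\begin{equation*}
|g|\leq Cr^{-1}\rho^{-3}|h|^2+C\rho^9\rho^{-2}|h|+|e|\leq\rho^6|h|+|e|.
\end{equation*}
The first term is the quadratic remainder, and the second comes from the field of the weak
vortices. On an interval as above, Step 2, Duhamel's formula and Gronwall's lemma yield
\begin{equation*}
|h(t)|\leq\rho^{-6}e^{(\Lambda+1)(t-s)}\Big(|h(s)|+\int_s^t|e|\Big).
\end{equation*}
The births of strong vortices divide $[0,T]$ into at most $1+1/r$ such intervals. For small $r_0$
we conclude that
\begin{equation*}
|h(t)|\leq\rho^{-6(1+1/r)}e^{(\Lambda+1)T}\int_0^T|e|\leq\mathcal E
\end{equation*}
up to the first time at which $|h|=\rho^{11}$. Since $\mathcal E<\rho^{11}$, there is no such time.
\end{proof}

\section{Proof of the Main Results}

We first show that every weak solution with Poissonian data is a vortex system, and then compare it
with the truncations. The last two subsections, on the Gaussian cases, are independent of the rest.

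\subsection{From Weak Solutions to Vortices}

Definition~\ref{def:sol} only prescribes the law of $\omega_t$, so we have to exclude that atoms
split, merge or exchange intensity. We do so by a renormalisation argument in the spirit of DiPerna
and Lions \cite{DL}. Hypothesis (H) is not needed here.

\begin{prop}\label{prop:lagr}
Let $\omega$ be a weak solution with Poissonian data. Almost surely, there are absolutely continuous
curves $x_i$ solving \eqref{system} with $I=I_0$, such that $x_i(t)\neq x_j(t)$ for $i\neq j$ and
$t\geq\tau_i\vee\tau_j$, and
$\omega_t=e^{-\theta t}\sum_{\tau_i\leq t}\xi_i\delta_{x_i(t)}$ for all $t\leq T$.
\end{prop}

\begin{proof}
Let $\mu_t=e^{\theta t}\omega_t$, which has the law of $\sum_{\tau_i\leq t}\xi_i\delta_{z_i}$, and
\begin{equation*}
V(\mu)=\sum_{p\neq q}|\mu(p)\mu(q)|\Big(D_\mu(p,q)+\frac1{|p-q|}\Big).
\end{equation*}
Since $1/|\zeta|$ is integrable, $\EE V(\mu_t)\leq C\,\EE(\norm{\mu_t}^2+\norm{\mu_t}^3)\leq C$.
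Thus, almost surely, $\mu_t$ is a finite atomic measure for $t$ in a set $\mathcal T$ of full
measure, and $\int_0^TV(\mu_t)dt<\infty$. The compensation formula for the Poisson process gives
\begin{equation*}
\EE\sum_{0<\tau_i\leq T}|\xi_i|\norm{\mu_{\tau_i-}}
=\int|a|\,\nu(da)\int_0^Te^{\theta t}\,\EE\norm{\mu_t}dt<\infty.
\end{equation*}
The same formula shows that, almost surely, $z_i$ is not an atom of $\mu_{\tau_i-}$ for any
$\tau_i>0$. From now on we argue for a fixed sample, and write $u_t=u_{\mu_t}$. As $K$ is odd,
\eqref{weak} becomes the following identity in $E$:
\begin{equation}\label{conteq}
\mu_t=\sum_{\tau_i\leq t}\xi_i\delta_{z_i}-\int_0^te^{-\theta s}\,\nabla\cdot J_s\,ds,\qquad
J_s=\sum_p\mu_s(p)u_s(p)\delta_p,\quad\norm{J_s}\leq CV(\mu_s).
\end{equation}

\emph{Step 1: renormalisation.} For $\phi\in C_c^\infty((\R\setminus\{0\})\times\T^2)$ and
$\ell\leq1/8$, let
\begin{equation*}
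F_\ell(\mu)=\brak{\phi\big((\chi_\ell\ast\mu)(\cdot),\,\cdot\,\big),\mu}.
\end{equation*}
This function is differentiable on $E$, with derivative Lipschitz on bounded sets. By
\eqref{conteq}, $\mu_t$ is the sum of an absolutely continuous path and of summable jumps, so the
chain rule applies to $F_\ell(\mu_t)$. Its absolutely continuous part has derivative
$e^{-\theta t}$ times
\begin{equation*}
\sum_p\mu_t(p)\,\nabla_x\phi\cdot u_t(p)
+\sum_{p\neq q}\mu_t(p)\mu_t(q)\,\partial_a\phi\;\nabla\chi_\ell(p-q)\cdot(u_t(p)-u_t(q)),
\end{equation*}
where the derivatives of $\phi$ are evaluated at $((\chi_\ell\ast\mu_t)(p),p)$. Both sums are
bounded by $CV(\mu_t)$ uniformly in $\ell$, the second one by \eqref{cancel2}. That inequality also
shows that the second sum tends to $0$ as $\ell\to0$, for almost every $t$.

For any finite measure $\mu$ we have $(\chi_\ell\ast\mu)(x)\to\mu(x)$ at every $x$. Therefore
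$F_\ell(\mu)\to\sum_p\Phi(\mu(p),p)$, where $\Phi(a,x)=a\phi(a,x)$. The jump of $F_\ell(\mu_t)$ at
$\tau_i>0$ is bounded by $C|\xi_i|(1+\norm{\mu_{\tau_i-}})$. It tends to $\Phi(\xi_i,z_i)$, because
$z_i$ is not an atom of $\mu_{\tau_i-}$. By dominated convergence, for every $t\in\mathcal T$ and
every $\Phi\in C_c^\infty((\R\setminus\{0\})\times\T^2)$,
\begin{equation}\label{renorm}
\sum_p\Phi(\mu_t(p),p)=\sum_{\tau_i\leq t}\Phi(\xi_i,z_i)
+\int_0^te^{-\theta s}\sum_p\nabla_x\Phi(\mu_s(p),p)\cdot u_s(p)\,ds.
\end{equation}

\emph{Step 2: labelling.} Taking $\Phi$ independent of $x$ shows that, for $t\in\mathcal T$, the
weights of the atoms of $\mu_t$ are exactly the $\xi_i$ with $\tau_i\leq t$, counted with
multiplicity. Fix one such value $a$. It is isolated among the $\xi_i$, $i\in I_0$, and has finite
multiplicity. Localising \eqref{renorm} near $a$, we see that
$\sigma_t=\sum_{p:\mu_t(p)=a}\delta_p$ satisfies
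\begin{equation*}
\brak{f,\sigma_t}=\sum_{\tau_i\leq t,\ \xi_i=a}f(z_i)
+\int_0^te^{-\theta s}\brak{u_s\cdot\nabla f,\sigma_s}ds
\end{equation*}
for all smooth $f$. Consider a closed interval between consecutive births of weight $a$, including
$0$ and $T$ as endpoints. On it, $\sigma_t$ extends to a weakly continuous path of sums of a fixed
number of unit Dirac masses.

The times at which these points are distinct form a relatively open set of full measure. On a
connected component of this set the points can be labelled continuously. Localising $f$ shows that
each of them is absolutely continuous, with velocity $e^{-\theta t}u_t$ bounded by
$CV(\mu_t)/|a|$. By \eqref{cancel}, the logarithm of the distance between two of them has derivative
bounded by $CV(\mu_t)/a^2$ whenever the distance is below $1/4$. Distances are thus bounded away
from zero on the component, which must then be the whole interval.

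Joining the intervals, we obtain a curve $x_i$ issuing from $z_i$ at time $\tau_i$ for each $i$
with $\xi_i=a$. Doing this for every $a$ gives a solution of \eqref{system}. The same estimate on
logarithms of distances excludes collisions between curves of different weights. Finally,
$\mu_t-\sum_{\tau_i\leq t}\xi_i\delta_{x_i(t)}$ is continuous in $E$ and vanishes on $\mathcal T$,
so it vanishes identically.
\end{proof}

\subsection{Convergence and Uniqueness}

Assume (H), and put $\bar\epsilon_k=e^{\theta T}\epsilon_k$ and
$\bar\kappa_k=e^{\theta T}\kappa_k$.

\begin{prop}\label{prop:compare}
Let $x$ be either $y^\epsilon$ with $0<\epsilon\leq\bar\epsilon_k$, or the family of curves of a
weak solution. For all large $k$, with probability at least $1-C/m_k$,
\begin{equation*}
\max_{i\in I_{\bar\epsilon_k}}\ \sup_{t\leq T}|x_i(t)-y_i^{\bar\epsilon_k}(t)|\leq1/n_k.
\end{equation*}
Neither $C$ nor the threshold for $k$ depends on the choice of $x$.
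\end{prop}

\begin{proof}
We drop the index $k$, and let $I=I_{\bar\epsilon}$, $B=I_{\bar\kappa}$, $y=y^{\bar\epsilon}$,
$r=m^{-6}$ and $\rho=n^{-6}$. Since $|a_i|\leq|\xi_i|\leq e^{\theta T}|a_i|$, hypothesis (H) gives
\begin{equation*}
\EE\#B\leq Cm,\qquad\EE\#I\leq Cn,\qquad
\EE\sum_{I_0\setminus B}|\xi_i|\leq Cn^{-60},\qquad
\EE\sum_{I_0\setminus I}|\xi_i|\leq Cn^{-m^{60}}.
\end{equation*}
By Markov's inequality, outside an event of probability $C/m$,
\begin{equation*}
\#B\leq m^2,\qquad\#I\leq n^2,\qquad\sum_{I_0}|\xi_i|\leq m,\qquad
\sum_{I_0\setminus B}|\xi_i|\leq n^{-54}=\rho^9.
\end{equation*}
These conditions depend only on the marks, and imply assumption (a) of
Proposition~\ref{prop:stab}. Given them, Lemma~\ref{lem:sep} shows that assumption (b) fails with
probability at most $Cm(n^4\rho+m^4r)\leq C/m$.

The curves $x_i$, $i\in I$, solve the system for $I$, with an additional term $e_i$ equal to the
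velocity induced by the other vortices of $x$. Let $\mu_t=\sum\xi_j\delta_{x_j(t)}$, summed over all
vortices of $x$ born by time $t$. Then $\max_{i\in I}|e_i(t)|\leq CZ(\mu_t)$, where
\begin{equation*}
Z(\mu)=\sum_{p,q:\ |\mu(p)|>\bar\epsilon\geq|\mu(q)|}\frac{|\mu(q)|}{|p-q|}.
\end{equation*}
Let $\mathcal N$ be the set of measures with at most $n^2$ atoms of size larger than
$\bar\epsilon$. If $\#I\leq n^2$, then $\mu_t\in\mathcal N$ for all $t$. The law of $\mu_t$ does
not change if each $x_j(t)$ is replaced by $z_j$, so
\begin{equation*}
\EE\Big[\one_{\#I\leq n^2}\int_0^T\max_{i\in I}|e_i|\,dt\Big]
\leq C\int_0^T\EE\big[\one_{\mathcal N}(\mu_t)Z(\mu_t)\big]dt\leq Cn^{2-m^{60}}.
\end{equation*}
Outside a further event of probability $C/n$ we therefore have
\begin{equation*}
\mathcal E\leq n^{6m^{24}}\,n^{3-m^{60}}<n^{-66}=\rho^{11},
\end{equation*}
and Proposition~\ref{prop:stab} applies.
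\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Every label in $I_0$ belongs to $I_{\bar\epsilon_k}$ for large $k$. By
Propositions~\ref{prop:lagr} and~\ref{prop:compare}, two weak solutions with the same data have the
same curves, which proves uniqueness.

Proposition~\ref{prop:compare} also shows that each $y_i^\epsilon$ is Cauchy in probability in
$C([0,T],\T^2)$ as $\epsilon\to0$. Call the limit $x_i$, and define $\omega$ by the formula in (ii).
The $\xi_i$, $i\in I_0$, are summable, and $x\mapsto\delta_x$ is uniformly continuous into
$H^{-1-\delta}$. Hence $\omega$ is c\`adl\`ag in that space, and $\omega^\epsilon\to\omega$
uniformly in probability. Each $\omega^\epsilon_t$ is a Borel function of $\omega_0$ and
$\Pi|_{[0,t]}$, so
\begin{equation*}
\omega_t=S_t(\omega_0,\Pi|_{[0,t]})\quad\text{almost surely},
\end{equation*}
for a Borel map $S_t$ depending only on the law of the data.

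Given the marks, the limit points $x_i(t)$ are still independent and uniform. So
$\omega_t\sim\Xi_t$, and at each fixed time the points are almost surely distinct. As $H_f$ is
bounded and continuous off the diagonal,
$\wick{H_f}{\omega_t^\epsilon}\to\wick{H_f}{\omega_t}$ in probability. These variables are
dominated by $C\norm{f}_{C^2}(\sum_{I_0}|\xi_i|)^2$, so the convergence holds in
$L^1(\Omega\times[0,T])$. We can thus pass to the limit in \eqref{weak}, and $\omega$ is a strong
solution. Proposition~\ref{prop:lagr} gives the remaining claims of (ii).

By uniqueness, the solutions for different $T$ define one process on $[0,\infty)$. Assume that the
law of $\Xi_t$ is constant, and fix $s$. Then $(\omega_{s+t})_{t\geq0}$ is a weak solution with
data $\omega_s$ and $\Pi^s_t=\Pi_{s+t}-\Pi_s$, which have the same law as the original ones. Hence
$\omega_{s+t}=S_t(\omega_s,\Pi^s|_{[0,t]})$ almost surely. Since $\Pi^s$ is independent of $\F_s$,
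this proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ps}]
For $\omega_0\sim\Xi^{\nu,\theta}$,
\begin{equation*}
N(\epsilon)=\nu(|a|>\epsilon)+\frac1\theta\int_\epsilon^\infty\nu(|a|>s)\frac{ds}s,
\end{equation*}
which satisfies \eqref{simple} with $b+1$ in place of $b$. The third moment of $\norm{\omega_0}$ is
finite, because its cumulants of order $k\leq3$ are $(k\theta)^{-1}\int|a|^kd\nu$. In case (Ps),
the approximation of \cite{G} with parameter $M>0$ is $\omega^\epsilon$ with
$\epsilon=e^{-\theta M}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flow}]
In the absence of noise we may use a constant filtration. The substitution
$\omega_t\mapsto-\omega_{-t}$ preserves the equation, and $-\omega_0$ also satisfies (H). So
Theorem~\ref{thm:poisson} applies in both time directions. It gives a solution
$\omega_t=S_t\omega_0$, $t\in\R$, with marginals $\mathfrak m$, and shows that every such solution
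has this form. Applying this to $t\mapsto\omega_{s+t}$ gives the group law.
\end{proof}

\subsection{A Selection Theorem}

In this subsection $E$ may be any Polish space. Let $X$ be the canonical process on $C([0,T],E)$,
let $\F_{r,s}=\sigma(X_u:r\leq u\leq s)$, and let $\F_s=\F_{0,s}$. If two laws $P,Q$ have the same
marginal at time $r$, their \emph{concatenation} $P\otimes_rQ$ is the law which agrees with $P$ on
$\F_{0,r}$ and with $Q$ on $\F_{r,T}$, and makes these $\sigma$-algebras independent given $X_r$.
A set of laws with common one-time marginals is \emph{stable} if it is closed under $\otimes_r$ for
all $r\in[0,T]$.

\begin{prop}\label{prop:selection}
Every nonempty, weakly compact, stable set $\K$ contains a law under which $X$ is Markov with
respect to $(\F_s)$.
\end{prop}

\begin{proof}
\emph{Step 1: continuity properties.} Let $g$ be a bounded Borel function on $E$ and $F$ a bounded
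continuous function of the path. The map $P\mapsto\EE_P[Fg(X_t)]$ is continuous on $\K$, because
$g$ can be approximated by continuous functions in $L^1$ of the common marginal.

If $F,F'$ are bounded continuous functions of the path before and after $r$, then
$\EE_{P\otimes_rQ}[FF']=\EE_P[Fg(X_r)]$ with $g(X_r)=\EE_Q[F'|X_r]$. This is continuous in $P$ and,
symmetrically, in $Q$. Such products determine laws and $\K$ is compact, so $\otimes_r$ is
separately continuous on $\K$.

A \emph{test} is a pair $(t,g)$ with $g$ bounded Borel. For $r\leq s\leq t$ put
\begin{equation*}
\alpha_s(P)=\EE_P\big[\EE_P[g(X_t)|X_s]^2\big],\qquad
\beta_{r,s}(P)=\EE_P\big[\EE_P[g(X_t)|\F_{r,s}]^2\big],\qquad\beta_s=\beta_{0,s}.
\end{equation*}
Then $\alpha_s\leq\beta_{r,s}\leq\beta_s$, and $\alpha_s=\beta_s$ exactly when
$\EE_P[g(X_t)|\F_s]=\EE_P[g(X_t)|X_s]$. The formula
\begin{equation*}
\alpha_s(P)=\sup_{\psi\in C_b(E)}\EE_P\big[2g(X_t)\psi(X_s)-\psi(X_s)^2\big]
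\end{equation*}
shows that $\alpha$ is jointly lower semicontinuous in $(s,P)$. In the same way $\beta_s$ is lower
semicontinuous in $P$. It is nondecreasing in $s$, and left continuous because paths are
continuous.

Conditional independence gives the following rules for $P\otimes_rQ$ and a test $(t,g)$.
\begin{itemize}
\item If $t\leq r$, then $\alpha_s,\beta_s$ are those of $P$.
\item If $r\leq s\leq t$, then $\alpha_s=\alpha_s(Q)$, and $\beta_{r',s}=\beta_{r,s}(Q)$ for all
$r'\leq r$.
\item If $s\leq r\leq t$, then $\alpha_s,\beta_s$ are those of $P$ for the test $(r,g')$, where
$g'(X_r)=\EE_Q[g(X_t)|X_r]$.
\end{itemize}

\emph{Step 2: approximately Markov laws.} Fix $\epsilon>0$ and a finite set $\Gamma$ of tests. Call
$P$ \emph{good on} $[r,T]$ if $\beta_{r,s}(P)-\alpha_s(P)\leq\epsilon$ for all $(t,g)\in\Gamma$ and
$s\in[r,t]$. This depends only on the restriction of $P$ to $\F_{r,T}$. Let
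$\K(\Gamma,\epsilon)$ be the set of laws in $\K$ which are good on $[0,T]$. We show that it is not
empty.

Consider the pairs $(r,P|_{\F_{r,T}})$ with $P\in\K$ good on $[r,T]$, ordered by extension. There
are such pairs with $r=T$. If a chain has no largest element, take a cofinal sequence $(r_n,P_n)$
with $r_n\downarrow r$, and a limit point $P\in\K$ of the $P_n$. Then $P$ agrees with $P_n$ on
$\F_{r_n,T}$. For $s>r$ we have $\beta_{r_n,s}(P)\to\beta_{r,s}(P)$ by martingale convergence, and
$\beta_{r,r}=\alpha_r$. So $P$ is good on $[r,T]$, and the chain has an upper bound.

By Zorn's lemma there is a maximal pair, given by some $r$ and $P$. Suppose $r>0$, and let
$P'=P\otimes_rP$. Choose $r'<r$ so that no test time lies in $[r',r)$, and so that
$\alpha_s(P')\geq\alpha_r(P')-\epsilon$ for $s\in[r',r]$ and all tests with $t\geq r$. This is
possible by lower semicontinuity. For $s\in[r',r]$ we then have
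\begin{equation*}
\beta_{r',s}(P')\leq\beta_r(P')=\alpha_r(P')\leq\alpha_s(P')+\epsilon,
\end{equation*}
and times $s\geq r$ are covered by the second rule. Thus $P'$ is good on $[r',T]$, against
maximality. Hence $r=0$.

\emph{Step 3: density in a minimal set.} By compactness and Zorn's lemma, we may replace $\K$ with
a minimal nonempty, compact, stable subset. By Step 2 and the finite intersection property,
\begin{equation*}
\K_1=\bigcap_{\Gamma,\epsilon}\overline{\K(\Gamma,\epsilon)}
\end{equation*}
is nonempty and compact. We check that it is stable. Take $P,Q\in\K_1$, an open neighbourhood $O$
of $P\otimes_rQ$, and any $\Gamma,\epsilon$. By separate continuity there is
$Q'\in\K(\Gamma,\epsilon)$ with $P\otimes_rQ'\in O$. Form $\Gamma'$ from $\Gamma$ by replacing each
test with $t>r$ by the test $(r,g')$ of the third rule, computed with $Q'$. By separate continuity
again, there is $P'\in\K(\Gamma',\epsilon)$ with $P'\otimes_rQ'\in O$. The three rules show that
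$P'\otimes_rQ'\in\K(\Gamma,\epsilon)$. Hence $P\otimes_rQ\in\K_1$. By minimality $\K_1=\K$, that
is, every $\K(\Gamma,\epsilon)$ is dense in $\K$.

\emph{Step 4: a generic law is Markov.} Consider the countably many tests $(t,g)$ with $t/T$
rational and $g$ in a countable measure-determining subset of $C_b(E)$. For each of them and each
rational $r\in[0,t]$, the functions $\beta_r$ and $\gamma_r=\min_{s\in[r,t]}\alpha_s$ are bounded
and lower semicontinuous on the compact metrisable space $\K$. By Baire's theorem they have a
common point of continuity $P$.

If $Q\in\K(\{(t,g)\},\epsilon)$, then
$\alpha_s(Q)\geq\beta_s(Q)-\epsilon\geq\beta_r(Q)-\epsilon$ for $s\in[r,t]$, so
$\gamma_r(Q)\geq\beta_r(Q)-\epsilon$. Such $Q$ are dense for every $\epsilon$, hence
$\gamma_r(P)\geq\beta_r(P)$. Thus $\alpha_s(P)\geq\beta_r(P)$ for every $s\leq t$ and every
rational $r\leq s$. Letting $r\uparrow s$ gives $\alpha_s(P)=\beta_s(P)$. This is the Markov
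identity at every time $s$ for our countable family of tests. It extends to all $t$ by continuity
of paths, and then to all bounded Borel $g$.
\end{proof}

\begin{rmk}
For a curve of finite energy in the Wasserstein space over $\R^d$, the laws with these marginals
which minimise the kinetic action form a nonempty compact set. It is stable, since the actions of
$P\otimes_rQ$ and $Q\otimes_rP$ add up to those of $P$ and $Q$. So a Markov minimiser exists in
every dimension. For $d=1$ this existence statement is due to Boubel and Juillet \cite{BJ2}.
\end{rmk}

\subsection{The Gaussian Cases}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Let $E=H^{-3-\delta}$ again, and let $(f_k)_{k\in\Z^2}$ be the real trigonometric orthonormal
basis. For any law on $C([0,T],E)$ with marginals $X_t\sim c_t\eta$, define
\begin{equation*}
Y^k_t=\brak{f_k,X_t-X_0}+\theta\int_0^t\brak{f_k,X_s}ds-\int_0^t\wick{H_{f_k}}{X_s}\,ds.
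\end{equation*}
Here we fix a version of the double integral which is Borel in $(s,X_s)$. Let $\K$ be the set of
laws with these marginals such that
\begin{equation}\label{mp}
\EE_P\Big[F\exp\Big(\mathrm i\sum_kv_k(Y_t^k-Y_s^k)\Big)\Big]=\EE_P[F]\,e^{-\lambda|v|^2(t-s)/2}
\end{equation}
for all $s<t$, all finitely supported real sequences $v$, and all bounded continuous
$\F_s$-measurable $F$.

Condition \eqref{mp} says that $W=\lambda^{-1/2}\sum_kY^kf_k$ is a cylindrical Wiener process for
$(\F_s)$. Equation \eqref{weak} then holds for $f=f_k$, and it extends to all smooth $f$ by
\eqref{chaos}. So every element of $\K$ is the law of a weak solution. Conversely, the law of a weak
solution lies in $\K$, its paths being continuous by \eqref{weak}. Since \cite[Theorem 1]{G} asserts
the existence of weak solutions in cases (G) and (Gs), $\K$ is not empty.

By \eqref{chaos} and \eqref{mp}, uniformly over $P\in\K$,
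\begin{equation*}
\EE_P|\brak{f_k,X_t-X_s}|^4\leq C(1+|k|)^8|t-s|^2,\qquad\text{hence}\qquad
\EE_P\norm{X_t-X_s}^4_{H^{-3-\delta/2}}\leq C|t-s|^2.
\end{equation*}
The initial law is fixed, so Kolmogorov's criterion and the compact embedding of
$H^{-3-\delta/2}$ in $E$ show that $\K$ is tight.

The condition on marginals is closed. Replacing $H_{f_k}$ by its Fourier truncations approximates
$Y_t^k$ by continuous functions of the path. By \eqref{chaos}, the approximation holds in $L^1(P)$
uniformly over all $P$ with the prescribed marginals. So \eqref{mp} passes to weak limits, and $\K$
is compact.

Finally, let $P,Q\in\K$, and recall that $Y_t-Y_s$ is $\F_{s,t}$-measurable. For $t\leq r$,
identity \eqref{mp} for $P\otimes_rQ$ is the one for $P$. For $s\geq r$ it follows from the one for
$Q$, because the conditional law of the future given $\F_s$ is its $Q$-conditional law given
$\F_{r,s}$. For $s<r<t$ it follows from these two cases by conditioning first on $\F_r$. Thus $\K$
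is stable, and Proposition~\ref{prop:selection} provides a Markov element.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} S. Albeverio and A. B. Cruzeiro. Global flows with invariant (Gibbs) measures for
Euler and Navier--Stokes two dimensional fluids. \emph{Comm. Math. Phys.} 129 (1990).

\bibitem{AF} S. Albeverio and B. Ferrario. Invariant measures of L\'evy--Khinchine type for 2D
fluids. In \emph{Probabilistic Methods in Fluids}, World Scientific, 2003.

\bibitem{BJ1} C. Boubel and N. Juillet. The Markov-quantile process attached to a family of
marginals. arXiv:1804.10514.

\bibitem{BJ2} C. Boubel and N. Juillet. On absolutely continuous curves in the Wasserstein space
over $\R$ and their representation by an optimal Markov process. arXiv:2105.02495.

\bibitem{CLMN} G. Crippa, M. C. Lopes Filho, E. Miot and H. J. Nussenzveig Lopes. Flows of vector
fields with point singularities and the vortex-wave system. \emph{Discrete Contin. Dyn. Syst.} 36
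(2016).

\bibitem{DL} R. J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and
Sobolev spaces. \emph{Invent. Math.} 98 (1989).

\bibitem{DP} D. D\"urr and M. Pulvirenti. On the vortex flow in bounded domains. \emph{Comm. Math.
Phys.} 85 (1982).

\bibitem{F} F. Flandoli. Weak vorticity formulation of 2D Euler equations with white noise initial
condition. \emph{Comm. Partial Differential Equations} 43 (2018).

\bibitem{FGL} F. Flandoli, F. Grotto and D. Luo. Fokker--Planck equation for dissipative 2D Euler
equations with cylindrical noise. \emph{Theory Probab. Math. Statist.} 102 (2020).

\bibitem{FR} F. Flandoli and M. Romito. Markov selections for the 3D stochastic Navier--Stokes
equations. \emph{Probab. Theory Related Fields} 140 (2008).

\bibitem{G} F. Grotto. Stationary solutions of damped stochastic 2-dimensional Euler's equation.
\emph{Electron. J. Probab.} 25 (2020), no. 69. Numbering refers to the January 2019 version of
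arXiv:1901.06744.

\bibitem{G2} F. Grotto. Essential self-adjointness of Liouville operator for 2D Euler point
vortices. arXiv:1910.13134.

\bibitem{GPa} F. Grotto and U. Pappalettera. Burst of point vortices and non-uniqueness of 2D Euler
equations. arXiv:2011.13329.

\bibitem{GPe} F. Grotto and G. Peccati. Infinitesimal invariance of completely random measures for
2D Euler equations. \emph{Theory Probab. Math. Statist.} 107 (2022).

\bibitem{Ke} H. G. Kellerer. Markov-Komposition und eine Anwendung auf Martingale. \emph{Math.
Ann.} 198 (1972).

\bibitem{Kr} N. V. Krylov. On the selection of a Markov process from a system of processes and the
construction of quasi-diffusion processes. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 37 (1973).

\bibitem{L} O. E. Lanford III. The classical mechanics of one-dimensional systems of infinitely
many particles. I. An existence theorem. \emph{Comm. Math. Phys.} 9 (1968).

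\bibitem{P} J. Pitcho. On the existence of Markovian measures on continuous paths.
arXiv:2605.29036.

\bibitem{S} S. Schochet. The weak vorticity formulation of the 2-D Euler equations and
concentration-cancellation. \emph{Comm. Partial Differential Equations} 20 (1995).

\end{thebibliography}

\end{document}
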